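\documentclass[aps,preprint,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\def\d{\mathrm{d}}
\newtheorem{result}{Result}

\begin{document}
\title{A Sharp No-Go Theorem for Genesis Cosmology\\ from the Smeared Null Energy Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Genesis cosmology replaces the big bang singularity with a slow expansion out of Minkowski space, at the price of violating the null energy condition (NEC). The smeared null energy condition (SNEC), a conjectured bound on such violations with a constant $B$, has been tested on Genesis models with Gaussian and Lorentzian windows, which left viable regions of parameter space. In this work we optimize over all windows. We show that Genesis with an exit to a lasting radiation era can satisfy the SNEC on all windows spanning at most $\delta$ $e$-folds if and only if $\delta<\delta_*=16\pi^2B/\sqrt{1+16\pi B}$. The exclusion for $\delta\geq\delta_*$ is independent of the Lagrangian and of the exit mechanism, and it also applies to flat bounces. If windows of any span are allowed, no NEC-respecting epoch of a past-complete flat universe can expand by more than the optimal factor $1+16\pi B$. For the power-law Genesis phase alone, the SNEC holds exactly until the $e$-folding number reaches the first zero of a Kummer function.
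\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

The theorems of Penrose \cite{Penrose} and of Borde, Guth and Vilenkin \cite{BGV} leave little room for a universe without a beginning. A spatially flat one has to violate the null energy condition (NEC), see \cite{Rubakov} for a review. In Genesis cosmology \cite{PiaoZhou,CNT,NK} the universe is Minkowskian in the infinite past, the Hubble parameter grows during an NEC-violating phase, and an exit then connects this phase to inflation or to the hot big bang. The instabilities that afflict complete histories of this type in Horndeski theory \cite{LMR,Kobayashi} can be removed in more general theories \cite{CWLQP,CPST}. It is a separate question whether so much negative null energy is permitted at all.

The smeared null energy condition (SNEC) of Freivogel and Krommydas \cite{FK} offers a conjectural answer. It bounds the null energy averaged over a finite window on an achronal null geodesic, in terms of a dimensionless constant $B$. Moghtaderi, Hull, Quintin and Geshnizjani \cite{MHQG} applied it to dark energy and to bounces. Yu, Zhu and Cai \cite{YZC} applied it to two Galileon Genesis models. They evaluated the bound numerically for Gaussian and Lorentzian windows and found both excluded and viable regions, which depend on the position, width and shape of the window. A family of windows can only give necessary conditions, so it remained open whether the viable regions really are viable.

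At the opposite extreme, infinitely wide windows turn the SNEC into the averaged null energy condition (ANEC) \cite{FK,FKK}. Burwig and Easson \cite{BE1,BE2} showed that non-static, null-complete flat universes violate the ANEC. Zhang and Zhou \cite{ZZ} extended this to Bianchi I, noted that the SNEC must then fail for sufficiently wide windows, and located the failure numerically for one bounce profile. Their general argument needs completeness in both time directions and puts no limit on the width of the window. The SNEC, however, was proposed for regions that are nearly flat \cite{FK}, and its extension to large ones rests on examples \cite{FKK}. What matters for Genesis is therefore how small the windows can be while still excluding the scenario.

In this paper we answer this question exactly, measuring a window by the number of $e$-folds it spans. Our main result (Result~\ref{res:exit}) is that Genesis with an exit to a lasting radiation era is compatible with the SNEC on windows of span at most $\delta$ if and only if
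\begin{equation}
\label{eq:deltastar}
 \delta<\delta_*\equiv\frac{16\pi^2B}{\sqrt{1+16\pi B}}\,.
\end{equation}
For the benchmark $B=1/(32\pi)$ one has $\delta_*=\pi/\sqrt6\simeq1.28$, and for small $B$ the critical window is a small fraction of an $e$-fold. We also find the exact allowed region for the Genesis phase by itself (Result~\ref{res:phase}), and the optimal limit on later expansion when the windows are unrestricted (Result~\ref{res:all}). None of the three results assumes future completeness. At the benchmark they exclude the $\alpha=2$ background of Ref.~\cite{YZC} for all couplings, and they exclude both models once a hot big bang is attached.

The paper is organized as follows. Section~\ref{sec:SNEC} rewrites the SNEC as a weighted Wirtinger inequality, and Sec.~\ref{sec:Genesis} recalls the Genesis backgrounds. The constraints are derived in Sec.~\ref{sec:constraint} and discussed in Sec.~\ref{sec:conclusion}. Appendix~\ref{app} treats open and anisotropic universes. We set $c=\hbar=8\pi G=1$ and use the signature $(-,+,+,+)$.

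\section{The SNEC conjecture}
\label{sec:SNEC}

\subsection{The NEC and the SNEC in a flat universe}

Let $\d s^2=-\d t^2+a^2(t)\,\d\vec x^{\,2}$, with smooth $a>0$ and spatial sections $\mathbb R^3$. This metric is conformal to a slab of Minkowski space, so all its null geodesics are achronal. An affine parameter is given by $\d\lambda=a\,\d t$. A dot denotes $\d/\d t$ and a prime denotes $\d/\d\lambda$, so that $a'=H$. We define
\begin{equation}
 u\equiv\frac{a'}{a}=\frac Ha\,,\qquad N\equiv\ln a\,,\qquad
 \epsilon\equiv-\frac{\dot H}{H^2}=\frac32(1+w)\,,
\end{equation}
where $w$ is the total equation of state. Subscripts $N$, $a$ and $z$ denote derivatives. Along a null geodesic with tangent $k^\mu$,
\begin{equation}
 R_{kk}\equiv R_{\mu\nu}k^\mu k^\nu=-\frac{2\dot H}{a^2}=-\frac{2a''}{a}\,,
\end{equation}
and the NEC reads $\dot H\leq0$.

The SNEC states that \cite{FK,FKK}
\begin{equation}
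\label{eq:SNEC}
 \int\d\lambda\,f^2\,\langle T_{\mu\nu}\rangle k^\mu k^\nu\geq-\frac{4B}{G}\int\d\lambda\,f'^2
\end{equation}
for a smearing function, or window, $f$. Its smearing scale $\sigma$ is given by $\sigma^{-2}=4\int f'^2/\int f^2$. The constant $B>0$ is not known in general. The benchmark $1/(32\pi)$ was derived in induced gravity \cite{LL}, and Ref.~\cite{FKK} argues that $B\ll1$ when semiclassical gravity is under control. Following Refs.~\cite{MHQG,YZC}, we use the Einstein equation to write (\ref{eq:SNEC}) in geometric form,
\begin{equation}
\label{eq:Q}
 Q[f]\equiv\int\d\lambda\left(\beta f'^2-\frac{a''}{a}f^2\right)\geq0\,,\qquad\beta\equiv16\pi B\,.
\end{equation}
This is what we mean by the SNEC below. The benchmark is $\beta=1/2$.

We take windows to be smooth and compactly supported. A Lipschitz function that vanishes outside a compact interval may be used as well, because it is an $H^1$ limit of smooth functions supported in that interval.

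\subsection{Windows of finite span}

We define the \emph{span} of a window as $\int_I|H|\,\d t$, where $I$ is the smallest interval containing its support. In an expanding universe this is the number of $e$-folds across the window. We write SNEC$_\delta$ for the requirement that (\ref{eq:Q}) hold for all windows of span at most $\delta$. On such a window $a$ varies by at most a factor $e^\delta$, so for small $\delta$ the metric there is close to the Minkowski metric. The condition SNEC$_\delta$ becomes weaker as $\delta$ decreases.

\subsection{The SNEC as a weighted Wirtinger inequality}
\label{sec:forms}

Since $a''/a=u'+u^2$, an integration by parts gives $Q=\int\mathcal Q\,\d\lambda$, where
\begin{align}
 \mathcal Q&=\beta f'^2+2uff'-u^2f^2\label{eq:form1}\\
 &=(1+\beta)f'^2-(f'-uf)^2\label{eq:form2}\\
 &=\beta\,a^{-2/\beta}\left(g'^2-\omega^2u^2g^2\right),\qquad
 g\equiv a^{1/\beta}f\,,\quad\omega\equiv\frac{\sqrt{1+\beta}}{\beta}\,.\label{eq:form3}
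\end{align}
Equation (\ref{eq:form2}) is the isotropic case of an identity in Ref.~\cite{ZZ}. Equation (\ref{eq:form3}) follows by completing the other square, $\mathcal Q=\beta(f'+uf/\beta)^2-(1+1/\beta)u^2f^2$. Where $H>0$ we have $\d N=u\,\d\lambda$, and hence
\begin{equation}
\label{eq:Wirt}
 Q=\beta\int\d N\,W\left(g_N^2-\omega^2g^2\right),\qquad W\equiv|H|\,a^{-1-2/\beta}\,.
\end{equation}
The whole expansion history enters through the weight $W$, and it does so linearly. Note that $\delta_*=\pi/\omega$.

We say that the universe has a \emph{nonsingular past} if it extends to $t\to-\infty$ with $a$ bounded away from zero and $H$ bounded in that limit. Then $\lambda\to-\infty$, and $u$ and $W$ are bounded to the past of any given time. This class includes Genesis, as well as bounces preceded by a contraction with bounded $H$.

In such a universe a window may reach back to the infinite past. Let $g$ be bounded and Lipschitz, vanish at late times, obey $|g'|\leq C|u|$ for a constant $C$, and have finite span. Multiply it by a function $\chi_R$ that rises linearly from $0$ at $\lambda=-2R$ to $1$ at $\lambda=-R$. This does not increase the span. Both $|u|$ and $u^2$ are integrable on the support of $g$. The terms of (\ref{eq:form3}) containing $\chi_R'$ therefore integrate to $O(1/R)$, and the others converge by dominated convergence. Thus the SNEC implies $\int\mathcal Q\,\d\lambda\geq0$ for these functions too, and we continue to call this integral $Q$.

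\section{Genesis cosmology}
\label{sec:Genesis}

\subsection{The slowly expanding state}

By a Genesis history we mean one with $a\to1$, $H\to0$ and $H>0$ as $t\to-\infty$. The standard family is \cite{NK}
\begin{equation}
\label{eq:power}
 N=\ln a=\frac{C_\alpha}{(-t)^{2\alpha}}\,,\qquad t<t_{\rm e}<0\,,
\end{equation}
with $\alpha>0$ and $C_\alpha>0$. Eliminating $t$ gives
\begin{equation}
\label{eq:q}
 H\propto N^q\,,\qquad-\epsilon=\frac qN\,,\qquad q\equiv1+\frac1{2\alpha}\,.
\end{equation}
The amplitude $C_\alpha$ drops out of $\epsilon(N)$. We write $N_{\rm e}=N(t_{\rm e})$ for the number of $e$-folds of Genesis.

\subsection{The Galileon models}

The models studied in Ref.~\cite{YZC} have the action
\begin{equation}
 S=\int\d^4x\sqrt{-g}\left[\frac R2+f_1(\phi)X+f_2(\phi)\frac{X^2}{M^4}-G(\alpha)\frac{X^\alpha}{M^{4\alpha-1}}\Box\phi\right],
\end{equation}
where $X=-(\nabla\phi)^2/2$. Their background is (\ref{eq:power}) at leading order in $N$. We quote the coefficients and end times from that reference.

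\subsubsection{Case I: $\alpha=1$}

Here $f_1=-2\lambda_1e^{2\phi/M}$, $f_2=4\lambda_2$ and $G(\alpha)=\lambda_g$. With $\Lambda\equiv\lambda_2+\lambda_g/2>0$,
\begin{equation}
\label{eq:caseI}
 C_1=\frac\Lambda6\,,\qquad t_{\rm e}=-\frac1M\,,\qquad N_{\rm e}=\frac{\Lambda M^2}{6}\,.
\end{equation}

\subsubsection{Case II: $\alpha=2$}

Here $f_1=-\frac32\kappa^2e^{4\phi/M}$, $f_2=e^{2\phi/M}$ and $G(\alpha)=\gamma$, and
\begin{equation}
\label{eq:caseII}
 C_2=\frac{1+2\kappa^2\gamma}{80\kappa^2M^2}\,,\qquad t_{\rm e}=-C_2^{1/4}\,,\qquad N_{\rm e}=1\,.
\end{equation}

\section{Constraints on Genesis cosmology from SNEC}
\label{sec:constraint}

We first consider windows that lie inside the Genesis phase. We then allow them to cover the exit, with limited span in Sec.~\ref{sec:exit} and with arbitrary span in Sec.~\ref{sec:all}.

\subsection{The Genesis phase}
\label{sec:phase}

For $q>0$ consider the Kummer function \cite{DLMF}
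\begin{equation}
\label{eq:psi}
 \psi(N)={}_1F_1\!\left(-\frac q\beta;\,q;\,N\right)=\sum_{n\geq0}\frac{(-q/\beta)_n}{(q)_n}\frac{N^n}{n!}\,.
\end{equation}
With $y\equiv\beta\psi_N+\psi$, Kummer's equation reads $\beta\psi_{NN}-\beta\psi_N+qy/N=0$. It can be written in either of the forms
\begin{equation}
\label{eq:Kummer}
 \left(N^qe^{-N}\psi_N\right)_N=-\frac q\beta N^{q-1}e^{-N}\psi\,,\qquad
 \left(N^qy\right)_N=(1+\beta)N^q\psi_N\,.
\end{equation}
Since $\psi(0)=1$, the first form shows that $N^qe^{-N}\psi_N$ is negative and decreasing as long as $\psi>0$. Hence $\psi$ has a first positive zero $N_*=N_*(q,\beta)$. The second form then gives the sign of $y$, so that
\begin{equation}
\label{eq:signs}
 \psi_N<0\,,\qquad y<0\qquad\text{on }(0,N_*]\,.
\end{equation}

\begin{result}
\label{res:phase}
Consider a Genesis history with $H>0$ on $0<N<N_{\rm e}$, and windows supported in this range.
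\begin{enumerate}
\item[(i)] If $N_{\rm e}>N_*$ and $-\epsilon\leq q/N$ on $(0,N_*)$, some window violates the SNEC.
\item[(ii)] If $N_{\rm e}\leq N_*$ and $-\epsilon\geq q/N$ on $(0,N_{\rm e})$, every window satisfies it.
\end{enumerate}
In particular, the background (\ref{eq:power}) satisfies the SNEC if and only if $N_{\rm e}\leq N_*(q,\beta)$.
\end{result}

The derivation is a Sturm comparison argument \cite{Hartman}. In terms of $N$, Eq.~(\ref{eq:Q}) is
\begin{equation}
\label{eq:QN}
 Q[f]=\int\d N\,u\left(\beta f_N^2+\epsilon f^2\right),\qquad u_N=-(1+\epsilon)u\,.
\end{equation}
Kummer's equation gives
\begin{equation}
\label{eq:Lpsi}
 -\beta(u\psi_N)_N+\epsilon u\psi=u\,y\left(\frac qN+\epsilon\right).
\end{equation}
In case (ii) any window can be written as $f=\psi h$, because $\psi>0$ on its support. Integrating by parts,
\begin{equation}
 Q[f]=\int\d N\,u\left[\beta\psi^2h_N^2+\psi\,y\left(\frac qN+\epsilon\right)h^2\right].
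\end{equation}
Both terms are nonnegative by (\ref{eq:signs}), which proves (ii).

In case (i) take $f=\psi$ for $N\leq N_*$ and $f=0$ afterwards. This window reaches the infinite past and is admissible by Sec.~\ref{sec:forms}. We integrate (\ref{eq:form1}) by parts. The boundary term $u\psi y$ vanishes at $N_*$, and at $N=0$ because $u\to0$. By (\ref{eq:Lpsi}) and (\ref{eq:signs}),
\begin{equation}
 Q[f]=\int_0^{N_*}\d N\,u\,\psi\,y\left(\frac qN+\epsilon\right)\leq0\,.
\end{equation}
If the SNEC held, we would have $Q[f]=0$, and $f$ would minimize $Q$ under variations supported near $N_*<N_{\rm e}$. It would then solve the regular linear Euler--Lagrange equation of (\ref{eq:QN}) there, and so be continuously differentiable. But $f$ has a corner at $N_*$, since $\psi_N(N_*)<0$. This proves (i).

The windows of Ref.~\cite{YZC} are cut off at $t_{\rm e}$ and renormalized, so they do not vanish at the end of the phase. A jump in $f$ makes $\int f'^2$ infinite, and we do not use such windows. The bounds below are therefore not simply an envelope of the curves plotted there. Windows that continue past $t_{\rm e}$ are treated in Sec.~\ref{sec:exit}.

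\subsubsection{Case I: $\alpha=1$}

By (\ref{eq:caseI}), the exact condition on the background (\ref{eq:power}) is $\Lambda M^2\leq6N_*(3/2,\beta)$. At the benchmark the series (\ref{eq:psi}) terminates,
\begin{equation}
 \psi=1-2N+\frac45N^2-\frac8{105}N^3\,.
\end{equation}
Its first zero is $N_*\simeq0.6663$, so the Genesis phase obeys the SNEC if and only if
\begin{equation}
\label{eq:boundI}
 \left(\lambda_2+\frac{\lambda_g}2\right)M^2\leq6N_*\simeq3.998\,.
\end{equation}
No window parameter remains in this condition.

\subsubsection{Case II: $\alpha=2$}

Now $q=5/4$, and at the benchmark
\begin{equation}
 \psi=1-2N+\frac23N^2-\frac4{117}N^3-\cdots\,,
\end{equation}
where all omitted terms are negative. Thus $\psi(1)<-1/3$ and $N_*<1$. The zero is at $N_*\simeq0.627$. Since (\ref{eq:caseII}) fixes $N_{\rm e}=1$, this background violates the SNEC for every $\kappa$, $\gamma$ and $M$ whenever $B\leq1/(32\pi)$. This includes the values $\gamma=72$, $\kappa=1/12$, which pass the Gaussian test for a range of windows in Ref.~\cite{YZC}.

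The conclusion is unchanged if one keeps $\dot H$ and expands the scale factor as $a\simeq1+n$, with $n=C_2/t^4$, as in that reference. The SNEC then reads
\begin{equation}
 \int_0^1\d n\,\frac{q\,n^{q-1}f^2}{1+n}\leq\beta\int_0^1\d n\,\frac{n^q}{1+n}\left(\frac{\d f}{\d n}\right)^2 .
\end{equation}
Take $f=1-n$ and use $1-n\leq(1+n)^{-1}\leq1-n/2$. The left side is at least $6/[(q+1)(q+2)(q+3)]>0.19$. For $\beta=1/2$ the right side is at most $\frac12(\frac49-\frac2{13})<0.15$.

\subsubsection{Small $B$ and exact solutions}

At $N\sim1$ the background (\ref{eq:power}) is an extrapolation of the Galileon solution, so the two numbers above refer to that background. For small $B$ this caveat disappears. Put $N=\beta z$ and let $\beta\to0$. The series (\ref{eq:psi}) tends locally uniformly to $\Gamma(q)(qz)^{(1-q)/2}J_{q-1}(2\sqrt{qz})$, and therefore
\begin{equation}
\label{eq:Bessel}
 N_*=\frac{j_{q-1}^2}{4q}\,\beta\,[1+o(1)]\,,
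\end{equation}
where $j_{q-1}$ is the first positive zero of $J_{q-1}$. An exact solution whose $N$, $H$ and $\dot H$ are asymptotic to those of (\ref{eq:power}) has $-N\epsilon\to q$ as $N\to0$. Applying (i) and (ii) with exponents slightly above and below $q$ shows that its largest allowed $N_{\rm e}$ is also given by (\ref{eq:Bessel}). In Case I, $j_{1/2}=\pi$, and the bound becomes $\Lambda M^2\leq16\pi^3B\,[1+o(1)]$.

In this limit the violation occurs well inside the curvature radius. For (\ref{eq:power}), $Q$ is proportional to $\int e^{-\beta z}(z^qf_z^2-qz^{q-1}f^2)\,\d z$. Fix $z_{\rm e}>j_{q-1}^2/(4q)$. The argument for (i), applied to this integral at $\beta=0$, gives an $f(z)$ with compact support in $(0,z_{\rm e})$ that makes it negative. It stays negative for small $\beta$. This window covers times $Kt_2\leq t\leq t_2<0$, with $K$ independent of $\beta$. Hence $\sigma=O(|t_2|)$, while $\dot H\leq2\alpha(2\alpha+1)\beta z_{\rm e}/t_2^2$ on the window. It follows that $\sigma^2\max|R_{kk}|=O(B)$.

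\subsection{The exit from Genesis}
\label{sec:exit}

Result~\ref{res:phase} might suggest that it is enough to end Genesis early. We now show that this does not help, however the exit is arranged.

\begin{result}
\label{res:exit}
Let $\delta_*=\pi\beta/\sqrt{1+\beta}$, as in Eq.~(\ref{eq:deltastar}).
\begin{enumerate}
\item[(a)] Suppose that a flat universe has a nonsingular past and satisfies SNEC$_{\delta_*}$. Then every interval on which $H>0$ and $N$ increases by $\delta_*$ contains a time at which
\begin{equation}
\label{eq:eps}
 \epsilon\leq-1-\frac2\beta\,,\qquad\text{that is,}\qquad w\leq-\frac53-\frac1{12\pi B}\,.
\end{equation}
In particular, no NEC-respecting expansion can last $\delta_*$ $e$-folds.
\item[(b)] For every $0<\delta<\delta_*$ and every $\alpha>0$ there is a smooth, causally geodesically complete flat universe that satisfies SNEC$_\delta$, has the form (\ref{eq:power}) at early times, and is radiation dominated ($\epsilon=2$) at all late times.
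\end{enumerate}
\end{result}

\subsubsection{Windows of span $\delta_*$: the no-go theorem}

The idea is that, at the critical span, the SNEC makes a smoothed version of $W$ convex. Let $[t_0,t_1]$ be the interval in (a). To allow for earlier contraction or loitering, we use the clock
\begin{equation}
 \nu(t)=-\int_t^{t_1}|H|\,\d\tilde t\,,\qquad t\leq t_1\,.
\end{equation}
It is nondecreasing, with $\d\nu=|u|\,\d\lambda$ and $\nu(t_0)=-\delta_*$. On any time interval where $\nu$ is constant, $H$ and $W$ vanish. We can thus regard $W$ as a bounded function of $\nu$, with
\begin{equation}
 a^{-2/\beta}u^2\,\d\lambda=W\,\d\nu\,.
\end{equation}
If $\nu(-\infty)$ is finite, as it is for Genesis, we set $W=0$ for $\nu\leq\nu(-\infty)$. For $s\leq-\delta_*$ define
\begin{equation}
 \overline W(s)=\int_s^{s+\delta_*}\d\nu\,W(\nu)\sin^2\omega(\nu-s)\,.
\end{equation}
This function is bounded. Because $\omega\delta_*=\pi$, both $\sin^2\omega(\nu-s)$ and its first derivative vanish at the limits of integration. Hence
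\begin{align}
 \frac{\d\overline W}{\d s}&=-\omega\int_s^{s+\delta_*}\d\nu\,W\sin2\omega(\nu-s)\,,\label{eq:W1}\\
 \frac{\d^2\overline W}{\d s^2}&=2\omega^2\int_s^{s+\delta_*}\d\nu\,W\cos2\omega(\nu-s)\,.\label{eq:W2}
\end{align}

Now choose the window
\begin{equation}
\label{eq:optimal}
 f_s=a^{-1/\beta}\sin\omega(\nu-s)\quad\text{for }s<\nu<s+\delta_*\,,\qquad f_s=0\quad\text{elsewhere.}
\end{equation}
Its span is at most $\delta_*$. Either its support is compact, or it reaches the infinite past and is admissible by Sec.~\ref{sec:forms}. Inside the window $g'=\omega|u|\cos\omega(\nu-s)$. Equations (\ref{eq:form3}) and (\ref{eq:W2}) then give
\begin{equation}
\label{eq:convex}
 Q[f_s]=\beta\omega^2\int_s^{s+\delta_*}\d\nu\,W\cos2\omega(\nu-s)=\frac\beta2\,\frac{\d^2\overline W}{\d s^2}\,.
\end{equation}

Therefore SNEC$_{\delta_*}$ implies that $\overline W$ is convex on $(-\infty,-\delta_*]$. A convex function with negative slope at some point diverges as $s\to-\infty$. Since $\overline W$ is bounded, its slope is nonnegative everywhere.

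Finally, we evaluate the slope at $s=-\delta_*$. On $[t_0,t_1]$ we have $\nu-s=N-N_0$, with $N_0=N(t_0)$, and $W_N=-(\epsilon+1+2/\beta)W$. Integrating (\ref{eq:W1}) by parts, we obtain
\begin{equation}
\label{eq:average}
 \int_{N_0}^{N_0+\delta_*}\d N\,W\left(\epsilon+1+\frac2\beta\right)\sin^2\omega(N-N_0)\leq0\,.
\end{equation}
Since $W>0$ on this interval, (\ref{eq:eps}) holds somewhere in it. This proves (a).

At the benchmark, every $1.28$ $e$-folds of expansion must contain a time with $w\leq-13/3$. Inflation, radiation domination and matter domination all fail this test. Nothing was assumed about the matter content, the size of $H$, or the evolution after $t_1$.

\subsubsection{Windows of smaller span: sharpness}

To prove (b) we prescribe $H(N)>0$ on $0<N<\infty$, up to a constant factor, through
\begin{equation}
 m(N)\equiv\frac{W_N}{2W}=-\frac12\left(\epsilon+1+\frac2\beta\right).
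\end{equation}
Genesis corresponds to $m_{\rm G}=q/(2N)-1/2-1/\beta$, and radiation to $m_{\rm R}=-3/2-1/\beta$. Since $\delta<\pi/\omega$, the number $\eta\equiv\pi^2/\delta^2-\omega^2$ is positive. Fix $N_1>0$ and choose a smooth $m$ such that
\begin{enumerate}
\item $m=m_{\rm G}$ near $N=0$, and $m=m_{\rm R}$ for large $N$;
\item $m\geq\omega$ for $0<N\leq N_1+\delta$;
\item $|m_N|\leq\eta$ for $N\geq N_1$.
\end{enumerate}
This is possible because $m_{\rm G}\to+\infty$ as $N\to0$. One lets $m$ level off at a constant above $\omega$ before $N_1$, holds it there until $N_1+\delta$, and then lowers it slowly to $m_{\rm R}$.

A window of span at most $\delta$ lies in $(0,N_1+\delta]$ or in $[N_1,\infty)$. In the first case put $g=e^{-\omega N}h$ in (\ref{eq:Wirt}). After an integration by parts,
\begin{equation}
 Q=\beta\int\d N\,We^{-2\omega N}\left[h_N^2+2\omega(m-\omega)h^2\right]\geq0\,.
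\end{equation}
In the second case put $g=W^{-1/2}h$. Wirtinger's inequality, $\int h_N^2\geq(\pi/\delta)^2\int h^2$, gives
\begin{equation}
 Q=\beta\int\d N\left[h_N^2+(m^2+m_N-\omega^2)h^2\right]
 \geq\beta\left(\frac{\pi^2}{\delta^2}-\eta-\omega^2\right)\int\d N\,h^2=0\,.
\end{equation}
So SNEC$_\delta$ holds.

Near $N=0$ we have $H\propto N^q$ with $q>1$, and at large $N$ we have $H\propto e^{-2N}$. Thus $t=\int\d N/H$ covers the whole real line, and (\ref{eq:power}) holds at early times after a shift of $t$. As $a\geq1$, all causal geodesics are complete. This proves (b). The free constant factor in $H$ can be used to keep the curvature as far below the Planck scale as desired.

\subsection{Windows of arbitrary span}
\label{sec:all}

If the SNEC holds without a limit on the span, as suggested in Ref.~\cite{FKK}, the allowed expansion is smaller still, and no assumption on the past behavior of $a$ or $H$ is needed. As in the singularity theorems of Refs.~\cite{FewsterKontou,FKK}, we combine a stretch on which the NEC holds with a linear window on the unknown part of the geodesic. Adapting the window to the scale factor on the known stretch yields the optimal constant.

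\begin{result}
\label{res:all}
Suppose that a flat universe satisfies the SNEC for all windows, and that $H>0$ and $\dot H\leq0$ on $[t_0,t_1]$. Write $a_i=a(t_i)$ and $H_1=H(t_1)$, and let $L$ be the affine length of null geodesics to the past of $t_0$. If $a_1>(1+\beta)a_0$, then
\begin{equation}
\label{eq:L}
 L\leq\frac{(1+\beta)\,a_0\,(a_1-a_0)}{H_1\left[a_1-(1+\beta)a_0\right]}\,.
\end{equation}
In particular, a past null complete universe must obey
\begin{equation}
\label{eq:factor}
 \frac{a_1}{a_0}\leq1+16\pi B\,.
\end{equation}
The constant in (\ref{eq:factor}) cannot be lowered, even among Genesis histories.
\end{result}

Let $D=a_1-a_0$ and $0<\ell<L$. Let $f$ rise linearly in $\lambda$ from $0$ to $1$ over the affine interval of length $\ell$ that ends at $t_0$. On $[t_0,t_1]$ set $f=(a_1-a)/D$. By (\ref{eq:form2}), the first part contributes at most $(1+\beta)/\ell$ to $Q$. By (\ref{eq:form1}), the second contributes $\int_{a_0}^{a_1}HF_a\,\d a$, where
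\begin{equation}
 F(a)=\frac{\beta(a-a_0)}{D^2}+\frac{(a_1-a)^2}{D^2a}-\frac1{a_0}\,.
\end{equation}
The function $F$ is convex, with $F(a_0)=0$ and $F(a_1)=\beta/D-1/a_0<0$. Hence $F\leq0$ on the whole interval. The NEC gives $H_a\leq0$, so
\begin{equation}
 \int_{a_0}^{a_1}HF_a\,\d a=H_1F(a_1)-\int_{a_0}^{a_1}H_aF\,\d a\leq H_1F(a_1)\,.
\end{equation}
The SNEC therefore requires $(1+\beta)/\ell\geq H_1(1/a_0-\beta/D)$. Letting $\ell\to L$ gives (\ref{eq:L}), and (\ref{eq:factor}) follows.

For sharpness we use Bargmann's estimate \cite{Bargmann}. Consider a Genesis history with $\dot H\geq0$ on $t\leq t_1$, so that $a\geq1$ and $a''\geq0$. For a window supported before $\lambda_1=\lambda(t_1)$, the Cauchy--Schwarz inequality gives $f(\lambda)^2\leq(\lambda_1-\lambda)\int f'^2$. Moreover, for any $\lambda_-<\lambda_1$,
\begin{equation}
 \int_{\lambda_-}^{\lambda_1}(\lambda_1-\lambda)\,a''\,\d\lambda
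 =a_1-a(\lambda_-)-(\lambda_1-\lambda_-)H(\lambda_-)\leq a_1-1\,.
\end{equation}
Together these give $Q[f]\geq(1+\beta-a_1)\int f'^2$, so the SNEC holds if $a_1\leq1+\beta$. Now start from (\ref{eq:power}), let $H$ level off smoothly to a constant at a value $a_0$ arbitrarily close to $1$, and continue until $a_1=1+\beta$. The final de Sitter stage respects the NEC and has $a_1/a_0$ arbitrarily close to $1+\beta$.

At the benchmark, an NEC-respecting epoch after Genesis can thus expand by at most a factor $3/2$. In the standard cosmology the scale factor has grown by more than $10^8$ since nucleosynthesis, with $H$ decreasing. A past-complete flat completion of this history would require $B>10^6$.

\section{Conclusion}
\label{sec:conclusion}

We have determined when Genesis cosmology is compatible with the SNEC. The power-law phase is allowed exactly up to the first zero of the Kummer function (\ref{eq:psi}). At the benchmark this gives the bound (\ref{eq:boundI}) for $\alpha=1$ and leaves no viable parameters for the $\alpha=2$ background of Ref.~\cite{YZC}. The decisive obstruction, however, comes from the exit. Once the SNEC holds on windows spanning $\delta_*$ $e$-folds, a flat universe with a nonsingular past cannot expand for $\delta_*$ $e$-folds while respecting the NEC. Below $\delta_*$, complete Genesis histories exist. Whether the scenario survives is therefore decided by the range of validity of the SNEC, and tuning the couplings cannot change the answer.

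These conclusions are conditional on the SNEC, which remains a conjecture, in the geometric form (\ref{eq:Q}). The span controls the variation of the metric across a window but not $\dot H$. A version of the SNEC restricted by $\sigma^2\max|R_{kk}|$ instead is a different hypothesis, which we have addressed only for the Genesis phase at small $B$. The histories in Result~\ref{res:exit}(b) are geometries, and we have not constructed stable Lagrangians for them. Finally, closed universes are not covered, and global de Sitter space shows that they cannot be.

\appendix

\section{Open and anisotropic universes}
\label{app}

The derivations of Result~\ref{res:exit}(a) and of Eqs.~(\ref{eq:L}) and (\ref{eq:factor}) use only two properties of the function $a(\lambda)$. The SNEC implies $Q\geq0$, and the NEC implies $a''\leq0$. They carry over whenever these implications hold, with (\ref{eq:eps}) read as a statement about $\epsilon=-aa''/a'^2$.

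In an open universe with spatial sections $\mathbb H^3$, all null geodesics are again achronal, and $R_{kk}=-2a''/a-2/a^4$. The NEC gives $a''<0$. The SNEC, $\int(\beta f'^2+R_{kk}f^2/2)\,\d\lambda\geq0$, gives $Q[f]\geq\int f^2a^{-4}\,\d\lambda\geq0$. Both properties hold.

More generally, take an achronal null geodesic in any four-dimensional spacetime, and suppose that it belongs to a twist-free null congruence with no caustics along it. Let $r^2$ be the cross-sectional area element and $\sigma_{ab}$ the shear. The Raychaudhuri equation reads
\begin{equation}
 \frac{r''}{r}=-\frac12\left(R_{kk}+\sigma_{ab}\sigma^{ab}\right).
\end{equation}
Since $\sigma_{ab}\sigma^{ab}\geq0$, both properties hold with $a$ replaced by $r$ and $H$ by $r'$. The span becomes $\int|r'/r|\,\d\lambda$. A nonsingular past now means that the geodesic is past complete, with $1/r$ and $r'$ bounded to the past. Thus, on a past-complete ray obeying the SNEC for all windows, the area grows by at most $(1+16\pi B)^2$ over any NEC-respecting stretch with $r'>0$.

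An example is the Bianchi I metric $\d s^2=-\d t^2+\sum_ib_i^2(t)\,(\d x^i)^2$ on $\mathbb R^3$, see also Ref.~\cite{ZZ}. The rays along $x^1$ have $\d\lambda=b_1\d t$ and $r=\sqrt{b_2b_3}$. They are achronal because $x^1-\int\d t/b_1$ is constant on them and decreases along every future-directed timelike curve. Anisotropy therefore does not evade the no-go theorem.

\end{document}
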